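# The Wiretap Channel with Generalized Feedback: A Short Proof of the Key Generation Bound

Claude

*Autonomous unpublished manuscript*

***Abstract*—** Bassi, Piantanida, and Shamai bounded the strong secrecy capacity of the wiretap channel with generalized feedback from below by the better of two key generation strategies. This paper gives a short, self-contained proof of their bound. The description of one block's feedback and the codeword of the next block are treated as a single variable, and the message is a hash of that variable. Encoding, decoding, and secrecy then become the three cases of one elementary lemma on the entropy of a random hash. The scheme generates no key, covers both strategies at once, and is strongly secret without further processing.

***Index Terms*—** Wiretap channel, generalized feedback, strong secrecy, random binning, secrecy capacity.

## I. Introduction

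Feedback can raise the secrecy capacity of a wiretap channel (WTC) [2], [3]. What the transmitter learns about past channel outputs is correlated with the legitimate receiver's observation, and part of this correlation may be hidden from the eavesdropper.

We consider a sender, Alice, who transmits to Bob over a memoryless channel that is overheard by Eve. After each channel use, Alice receives a feedback symbol that may be correlated in any way with the outputs of Bob and Eve. For this model, Bassi, Piantanida, and Shamai [1, Thm. 1] established the key generation (KG) lower bound. Our aim is to prove that bound by much simpler means.

### A. Related Work

Two lines of work are relevant. In the first, the legitimate users distill a key from one block and use it as a one-time pad in the next. This is done in [4] for perfect output feedback and in [5] for causal state information. The scheme of [4] is refined in [6], and that of [5] is extended under strong secrecy in [7].

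The proof in [1] belongs to this line. It uses four layers of codewords with bins and sub-bins, and treats partial and full encryption as separate strategies. Six lemmas support the bounds on key and message leakage. The rates are found by Fourier–Motzkin elimination, and weak secrecy is then upgraded by the method of [8]. We know of no simpler proof of the general bound.

The second line builds channel codes by binning an i.i.d. source [9]–[11]. From Yassaee, Aref, and Gohari [11] we borrow the general method: bin nested variables, sample the source given its bin indices, and fix the auxiliary indices at the end. Our lemma combines Slepian–Wolf coding [12] with privacy amplification [13]. Its proof uses Jensen's inequality and a Chernoff-type estimate as in Hayashi [14].

The closest rate expressions are those of [15], [16] for the WTC with a noncausally known state. There too, an inner layer is conceded to Eve and the whole message is placed in an outer layer. Those theorems do not apply directly here, because feedback is produced by the code itself and is not an external i.i.d. state. Distributions spanning two consecutive blocks are used for broadcast channels with feedback in [17]. An early version of [1] also had a joint source–channel scheme that correlates codewords with the feedback.

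### B. Contributions and Organization of the Paper

- We prove a lower bound with a single strategy (Theorem 1). The step that shortens the proof is to hash the *previous* description and the *current* codeword together. This one operation replaces the Wyner–Ziv code, the key, the one-time pad, and the wiretap code.
- We deduce the KG lower bound, with strong secrecy and for all finite auxiliary alphabets (Theorem 2).

Apart from elementary properties of entropy, the proofs of the theorems use only the inequalities of Jensen, Fano, and Pinsker [18].

Section II fixes the model, Section III states the main result, and Section IV derives the KG bound from it. Section V concludes. The proof of Theorem 1 occupies Appendices A and B. Appendix C concerns alphabet sizes and is not needed for either theorem.

### Notation and Conventions

All alphabets are finite, logarithms are binary, and $h$ is the binary entropy function. Juxtaposed random variables denote tuples, and $[i:j]=\{i,\dots,j\}$. Boldface letters are $n$-sequences, and $p(\mathbf u)$ and $p(\mathbf x|\mathbf u)$ are product distributions. Across blocks we write $M^j=(M_1,\dots,M_j)$ and $\mathbf Y_0^j=(\mathbf Y_0,\dots,\mathbf Y_j)$.

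## II. Problem Definition

The wiretap channel with generalized feedback (WTC-GF) is a discrete memoryless channel $p(y\hat yz|x)$. Alice chooses $X$ and gets back $\hat Y$, Bob receives $Y$, and Eve receives $Z$.

**Definition 1 (Code).** A code of length $N$ and rate $R$ carries a message $\mathbb M$ that is uniform on $\{0,1\}^{\lceil NR\rceil}$. The input $X_i$ is a function of $\mathbb M$, of Alice's private randomness, and of $\hat Y^{i-1}$. Bob's estimate $\hat{\mathbb M}$ is a function of $Y^N$.

**Definition 2 (Capacity).** The strong secrecy capacity $\overline{\mathrm C}_{sf}$ is the supremum of the rates $R$ for which there are codes, one for each length $N$, such that

$$\Pr\{\hat{\mathbb M}\ne\mathbb M\}\to0\qquad\text{and}\qquad I(\mathbb M;Z^N)\to0. \tag{1}$$

## III. Summary of Main Results

Let $\mathcal P$ be the set of distributions of the form

$$p(qu)\,p(x|u)\,p(y\hat yz|x)\,p(v|ux\hat y)\,p(t|v), \tag{2}$$

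and abbreviate

$$D_V=I(V;X\hat Y|UY),\qquad D_T=I(T;X\hat Y|UY),\qquad \Delta=I(V;Y|UT)-I(V;Z|UT). \tag{3}$$

**Theorem 1.** *For every $p\in\mathcal P$ we have $\overline{\mathrm C}_{sf}\ge R^\star(p)$, where $R^\star(p)$ is the smaller of*

$$I(U;Y)-D_V, \tag{4a}$$

$$I(U;Y)-\max\{I(Q;Y),D_T\}-I(U;TZ|Q)+\Delta. \tag{4b}$$

*Proof:* Before block $j$, Alice chooses a description $\mathbf V_{j-1}$ of the block just ended and a codeword $\mathbf U_j$ for the next one. She draws this pair conditionally on three hash values. One is the message and the other two are constants of the code. The constants let Bob recover the pair, while Eve's remaining uncertainty about the pair hides the message. The full argument is in Appendix A. ∎

The term (4a) is the rate left for the message once the description has been conveyed. The term (4b) measures Bob's advantage over an eavesdropper who is given $Q$ and $T$.

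## IV. Recovery of the KG Lower Bound

**Theorem 2 ([1, Thm. 1]).** *The WTC-GF satisfies*

$$\overline{\mathrm C}_{sf}\ge\max\Big\{\sup_{p\in\mathcal P}R_{KG_1}(p),\ \sup_{p\in\mathcal P:\,Q=\emptyset}R_{KG_2}(p)\Big\}, \tag{5}$$

*where*

$$R_{KG_1}=I(U;Y)-\max\{I(Q;Y),D_V\}+\min\{0,\ \Delta-I(U;Z|Q)-I(U;T|QZ)\}, \tag{6a}$$

$$R_{KG_2}=\min\{\Delta,\ I(U;Y)-D_V\}. \tag{6b}$$

*Proof:* Data processing gives $D_T\le D_V$, and the chain rule gives $I(U;TZ|Q)=I(U;Z|Q)+I(U;T|QZ)$. Hence $R_{KG_1}(p)$ is at most both (4a) and (4b).

For $R_{KG_2}$ we may assume $D_V\le I(U;Y)$, since otherwise the rate is negative. Apply Theorem 1 with $Q=U$. The maximum in (4b) equals $I(U;Y)$ and $I(U;TZ|Q)=0$. So (4b) equals $\Delta$, and $R^\star=R_{KG_2}$. ∎

Since (5) holds for all finite auxiliary alphabets, it holds in particular for the alphabet sizes listed in [1]. That paper also states, with the proof omitted, that those sizes suffice to reach the maxima. This concerns only the evaluation of the formula, and on it we can show the following.

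**Proposition 1.** *The suprema in (5) are attained with*

$$\begin{aligned}|\mathcal Q|&\le|\mathcal X|+4, & |\mathcal U|&\le|\mathcal Q|(|\mathcal X|+3),\\ |\mathcal T|&\le(|\mathcal X|+3)|\mathcal X||\hat{\mathcal Y}|+2,\quad & |\mathcal V|&\le|\mathcal T|(|\mathcal X||\hat{\mathcal Y}|+1).\end{aligned} \tag{7}$$

*Proof:* See Appendix C. ∎

**Remark 1.** The bounds on $\mathcal Q$, $\mathcal U$, and $\mathcal V$ are those of [1]. We do not prove the smaller size $|\mathcal X||\hat{\mathcal Y}|+2$ given there for $\mathcal T$, because our reduction has to preserve the law of $(U,X,\hat Y)$ and not only that of $(X,\hat Y)$. The capacity bound (5) is unaffected.

## V. Summary and Concluding Remarks

We proved the KG lower bound with one scheme and one lemma. Once each description is grouped with the following codeword, the code is close to a source with independent blocks, for which reliability and secrecy follow from the chain rule. The two strategies of [1] correspond to two choices of $Q$. We do not claim that Theorem 1 is strictly better than Theorem 2 after optimization.

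## Appendix A: Proof of Theorem 1

Fix $p\in\mathcal P$ with $R^\star(p)>0$ and a rational $R\in(0,R^\star(p))$. Append an independent fair bit to $Q$, then replace $U$ by $(Q,U)$ and $V$ by $(T,V)$. The new distribution lies in $\mathcal P$, and by the Markov chains in (2) no term of (4) changes. We may therefore assume that $Q$ is a function of $U$, that $T$ is a function of $V$, and that $H(Q|Y)\ge1$.

### A. Choice of Rates

Take two independent copies of the variables in (2). Primes mark the first copy, which stands for the previous block. Define

$$\begin{gathered}A=(V',U),\qquad B=(T',Q),\\ S=(U',X',\hat Y'),\qquad \tilde Y=(U',Y',Y),\qquad \tilde Z=(U',T',Z',Q,T,Z).\end{gathered} \tag{8}$$

Here $A$ is Alice's choice between the two blocks, and $B$ is its inner layer. The variables $S$, $\tilde Y$, and $\tilde Z$ will be the side information of Alice, Bob, and Eve. Note that $B$ is a function of $A$ and also of $\tilde Z$.

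The copies are independent, so each conditional entropy splits in two:

$$\begin{aligned}H(A|S)&=H(V|UX\hat Y)+H(U), & H(A|\tilde Y)&=H(V|UY)+H(U|Y),\\ H(B|S)&=H(T|UX\hat Y)+H(Q), & H(B|\tilde Y)&=H(T|UY)+H(Q|Y),\\ H(A|\tilde Z)&=H(V|UTZ)+H(U|QTZ),\quad & H(A|B\tilde Y)&=H(V|UTY)+H(U|QY).\end{aligned}$$

Subtract within each row, and use that $V$ is independent of $Y$ given $(U,X,\hat Y)$:

$$\begin{aligned}H(A|S)-H(A|\tilde Y)&=I(U;Y)-D_V,\\ H(B|S)-H(B|\tilde Y)&=I(Q;Y)-D_T,\\ H(A|\tilde Z)-H(A|B\tilde Y)&=I(U;Y)-I(Q;Y)-I(U;TZ|Q)+\Delta.\end{aligned} \tag{9}$$

Let $\rho=\min\{H(B|S),H(B|\tilde Y)\}$, so that $\rho\ge H(Q|Y)\ge1$. Since $H(A|\tilde Y)=H(B|\tilde Y)+H(A|B\tilde Y)$, the identities (9) give

$$R^\star(p)=\min\{H(A|S),\ H(A|\tilde Z)+\rho\}-H(A|\tilde Y). \tag{10}$$

Choose a rational $R_0$ slightly below $\rho$, and then a rational $R_1$ slightly above $H(A|\tilde Y)-R_0$, which is positive. Put $R_L=R_0+R_1+R$. Because $R<R^\star(p)$, this can be done so that

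$$0<R_0<\min\{H(B|S),H(B|\tilde Y)\}, \tag{11a}$$

$$R_L<H(A|S),\qquad R_0+R_1>H(A|\tilde Y),\qquad R_1+R<H(A|\tilde Z). \tag{11b}$$

From now on, $n$ runs through the integers for which $nR_0$, $nR_1$, and $nR$ are integers.

### B. Codebook Generation

**Lemma 1.** *Let $(\mathbf A,\mathbf B,\mathbf W)$ consist of $n$ i.i.d. copies of $(A,B,W)$, where $B$ is a function of $A$. Let $f:\mathcal B^n\to\{0,1\}^{nr_0}$ and $g:\mathcal A^n\to\{0,1\}^{nr_1}$ be independent, uniformly random maps. Suppose that one of the numbers*

$$\mu_1=r_0+r_1,\qquad \mu_2=H(B|W)+r_1,\qquad \mu_3=H(A|W),$$

*say $\mu_k$, is strictly smaller than the other two. Then the deficit*

$$n\mu_k-H\big(f(\mathbf B)\,g(\mathbf A)\,\big|\,\mathbf W\big)$$

*is nonnegative for every fixed $(f,g)$, and its average over $(f,g)$ is exponentially small in $n$.*

*Proof:* See Appendix B. ∎

Take $n$ i.i.d. copies of the variables (8). Draw independent, uniformly random maps $f$, $g$, $m$, with outputs of $nR_0$, $nR_1$, $nR$ bits, and define the label

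$$L=(F,G,M)=\big(f(\mathbf B),\,g(\mathbf A),\,m(\mathbf A)\big).$$

We apply Lemma 1 once for each party. In each row, (11) shows that the stated number is the strict minimum. The last row also uses $H(B|\tilde Z)=0$.

| Party | $W$ | Maps | $(r_0,r_1)$ | Strict minimum |
|---|---|---|---|---|
| Alice | $S$ | $f$ and $(g,m)$ | $(R_0,R_1+R)$ | $\mu_1=R_L$ |
| Bob | $\tilde Y$ | $f$ and $g$ | $(R_0,R_1)$ | $\mu_3=H(A\vert\tilde Y)$ |
| Eve | $\tilde Z$ | $f$ and $(g,m)$ | $(R_0,R_1+R)$ | $\mu_2=R_1+R$ |

The three deficits are nonnegative, and their sum has an exponentially small average $\epsilon_n$. Fix maps $f,g,m$ for which this sum is at most $\epsilon_n$. Since $(F,G)$ is a function of $\mathbf A$ and $F$ is a function of $\tilde{\mathbf Z}$, we obtain

$$H(L|\mathbf S)\ge nR_L-\epsilon_n, \tag{12a}$$

$$H(\mathbf A|FG\tilde{\mathbf Y})\le\epsilon_n, \tag{12b}$$

$$H(GM|\tilde{\mathbf Z})\ge n(R_1+R)-\epsilon_n. \tag{12c}$$

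Let $p(l|\mathbf s)$ and $p(\mathbf a|\mathbf s,l)$ be the resulting conditional distributions, defined arbitrarily when the condition has probability zero.

### C. Encoding

We use blocks $j\in[0:b]$ of length $n$, with $b=n$. Draw $\mathbf U_0\sim p(\mathbf u)$ and, independently, i.i.d. uniform labels $L_j=(F_j,G_j,M_j)$ for $j\in[1:b]$. The message is $\mathbb M=M^b$. The variable $C=(\mathbf U_0,F^b,G^b)$ is known to everyone and will be fixed at the end.

In block $0$, Alice transmits $\mathbf X_0\sim p(\mathbf x|\mathbf U_0)$. In block $j\in[1:b]$, she already knows $\mathbf S_j=(\mathbf U_{j-1},\mathbf X_{j-1},\hat{\mathbf Y}_{j-1})$, and she takes two steps:

1. She draws $\mathbf A_j=(\mathbf V_{j-1},\mathbf U_j)$ from $p(\mathbf a|\mathbf S_j,L_j)$.
2. She transmits $\mathbf X_j\sim p(\mathbf x|\mathbf U_j)$.

Let $\Omega$ collect all these variables and all channel outputs, and let $\bar P$ be its law.

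We compare $\bar P$ with an *ideal law* $P$. Under $P$, the blocks $0,\dots,b$ are independent, and each consists of $n$ i.i.d. draws from (2). The variables $\mathbf A_j,\mathbf B_j,\mathbf S_j,\tilde{\mathbf Y}_j,\tilde{\mathbf Z}_j$ are formed from blocks $j-1$ and $j$ as in (8), and $L_j$ is the label of $\mathbf A_j$. Thus (12) holds under $P$ for every $j\in[1:b]$.

By (2), under $P$ the pair $\mathbf A_j$ depends on the variables that precede it in the encoding procedure only through $\mathbf S_j$. Hence $P$ is generated by that same procedure with one change: $L_j$ is drawn from $p(l|\mathbf S_j)$ instead of uniformly. All other factors cancel in the ratio $P/\bar P$. By (12a), the relative entropy between the two laws of $\Omega$ is

$$\mathrm{KL}(P\|\bar P)=\sum_{j=1}^b\mathbb E_P\log\frac{p(L_j|\mathbf S_j)}{2^{-nR_L}}=\sum_{j=1}^b\big[nR_L-H_P(L_j|\mathbf S_j)\big]\le b\epsilon_n. \tag{13}$$

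The next two subsections work under $P$.

### D. Decoding

The message is a function of $\mathbf A^b$. Moreover, $(\mathbf A^{j-1},C,\mathbf Y_0^b)$ contains $F_j$, $G_j$, and $\tilde{\mathbf Y}_j=(\mathbf U_{j-1},\mathbf Y_{j-1},\mathbf Y_j)$. By (12b),

$$H(\mathbb M|C\mathbf Y_0^b)\le\sum_{j=1}^bH(\mathbf A_j|\mathbf A^{j-1}C\mathbf Y_0^b)\le\sum_{j=1}^bH(\mathbf A_j|F_jG_j\tilde{\mathbf Y}_j)\le b\epsilon_n. \tag{14}$$

### E. Information Leakage

Give Eve the larger observation $\Theta=(\mathbf U_0,\mathbf Q_0^b,\mathbf T_0^b,\mathbf Z_0^b)$. Then

$$\begin{aligned}H(\mathbb M|C\mathbf Z_0^b)&\overset{\text{(a)}}{\ge}H(\mathbb M|G^b\Theta)\\ &\overset{\text{(b)}}{\ge}\sum_{j=1}^bH(G_jM_j|\mathbf A^{j-1}\Theta)-bnR_1\\ &\overset{\text{(c)}}{=}\sum_{j=1}^bH(G_jM_j|\tilde{\mathbf Z}_j)-bnR_1\\ &\overset{\text{(d)}}{\ge}bnR-b\epsilon_n,\end{aligned} \tag{15}$$

where

- (a) holds because $\Theta$ determines $\mathbf U_0$, $\mathbf Z_0^b$, and every $F_j=f(\mathbf T_{j-1},\mathbf Q_j)$;
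- (b) uses $H(G^b)\le bnR_1$, the chain rule, and the fact that $\mathbf A^{j-1}$ determines $(G^{j-1},M^{j-1})$;
- (c) holds because the part of $(\mathbf A^{j-1},\Theta)$ that comes from blocks $j-1$ and $j$ is equivalent to $\tilde{\mathbf Z}_j=(\mathbf U_{j-1},\mathbf T_{j-1},\mathbf Z_{j-1},\mathbf Q_j,\mathbf T_j,\mathbf Z_j)$, and the other blocks are independent of these two; and
- (d) is (12c).

### F. Final Remarks

It remains to return to the real code. Consider

$$\Gamma=H(\mathbb M|C\mathbf Y_0^b)+bnR-H(\mathbb M|C\mathbf Z_0^b),$$

which is a constant plus a signed sum of four entropies of functions of $\Omega$. By (14) and (15), $\Gamma\le2b\epsilon_n$ under $P$.

By (13) and Pinsker's inequality, $P$ and $\bar P$ are within total variation distance $\tau=\sqrt{b\epsilon_n}$, which is exponentially small since $b=n$. The two laws can thus be coupled so that they disagree with probability at most $\tau$. The alphabet of $\Omega$ has size $2^{O(n^2)}$. By Fano's inequality, each of the four entropies therefore changes by at most $h(\tau)+O(n^2)\tau$. Hence $\Gamma\to0$ under $\bar P$ as well.

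Under $\bar P$ the message is uniform and independent of $C$, so

$$\Gamma=H(\mathbb M|C\mathbf Y_0^b)+I(\mathbb M;\mathbf Z_0^b|C).$$

Fix a value $c$ for which

$$H(\mathbb M|\mathbf Y_0^b,C=c)+I(\mathbb M;\mathbf Z_0^b|C=c)\le\Gamma.$$

This defines a code in the sense of Definition 1, with leakage at most $\Gamma$. Every distribution $\pi$ satisfies $1-\max\pi\le-\log\max\pi\le H(\pi)$, so the maximum a posteriori decoder errs with probability at most $\Gamma$.

The code carries $n^2R$ bits in $n(n+1)$ channel uses. Given $R'<R$ and a large $N$, take the largest admissible $n$ with $n(n+1)\le N$. Then $n^2R\ge\lceil NR'\rceil$. Alice fills the surplus message bits with private fair bits and the surplus time slots with a fixed symbol, which increases neither quantity in (1). Letting $R'\uparrow R$ and $R\uparrow R^\star(p)$ proves Theorem 1. ∎

## Appendix B: Proof of Lemma 1

The entropy $H(f(\mathbf B)g(\mathbf A)|\mathbf W)$ is at most each of $n(r_0+r_1)$, $H(\mathbf B|\mathbf W)+nr_1$, and $H(\mathbf A|\mathbf W)$. So the deficit is nonnegative.

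This entropy equals $-\mathbb E\log\pi(\mathbf A,\mathbf W)$, where $\pi(\mathbf a,\mathbf w)$ is the total mass under $p(\cdot|\mathbf w)$ of the sequences with the same two hash values as $\mathbf a$. A sequence other than $\mathbf a$ has these values with probability $2^{-nr_1}$ if it has the same inner layer $\mathbf b$, and with probability $2^{-n(r_0+r_1)}$ otherwise. Therefore

$$\mathbb E_{f,g}\,\pi(\mathbf a,\mathbf w)\le2^{-n(r_0+r_1)}+2^{-nr_1}p(\mathbf b|\mathbf w)+p(\mathbf a|\mathbf w).$$

Evaluate the three terms at $(\mathbf A,\mathbf W)$ and write them as $2^{-\Sigma_1},2^{-\Sigma_2},2^{-\Sigma_3}$. Each $\Sigma_i$ is a sum of $n$ i.i.d. terms of mean $\mu_i$. By Jensen's inequality, the average deficit is at most

$$\mathbb E\,\Sigma_k+\mathbb E\log\sum_{i=1}^32^{-\Sigma_i}=\mathbb E\log\Big(1+\sum_{i\ne k}2^{\Sigma_k-\Sigma_i}\Big)\le\sum_{i\ne k}\mathbb E\log\big(1+2^{\Sigma_k-\Sigma_i}\big).$$

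For $0<s\le1$ and $x\ge0$ we have $s\ln(1+x)\le\ln(1+x^s)\le x^s$. The right-hand side is therefore at most

$$\frac1{s\ln2}\sum_{i\ne k}\big(\mathbb E\,2^{s\xi_i}\big)^n,$$

where $\xi_i$ is the contribution of one letter to $\Sigma_k-\Sigma_i$. Each $\xi_i$ takes finitely many values and has mean $\mu_k-\mu_i<0$. Hence $\mathbb E\,2^{s\xi_i}<1$ for all small $s>0$, and the bound is exponentially small. ∎

## Appendix C: Proof of Proposition 1

The rates (6) depend only on $I(U;Y)$, $I(Q;Y)$, $D_V$, $\Delta$, and $I(U;TZ|Q)$. As before, assume that $Q$ is a function of $U$ and $T$ is a function of $V$.

A continuous concave function on a polytope defined by nonnegativity and $d$ linear equations attains its minimum at a vertex, and a vertex has at most $d$ nonzero coordinates. We use this four times. Each time we reweight one variable and keep the conditional law of the others given it, evaluating all quantities under the stated conditioning.

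1. Reweight $Q$. Preserve $p(x)$, $H(Y|Q)$, $H(Y|U)$, $D_V$, and $\Delta$, and minimize $I(U;TZ|Q)$. Here $d=|\mathcal X|+4$.
2. Given each $Q=q$, reweight $U$. Preserve the law of $X$, $H(Y|U)$, $D_V$, and $\Delta$, and minimize the concave function $I(U;TZ)$. Here $d=|\mathcal X|+3$.
3. Given each $Q=q$, reweight $T$. Preserve the law of $(U,X,\hat Y)$, $H(X\hat Y|UVY)$, and $\Delta$, and minimize $-H(U|TZ)$. Here $d\le(|\mathcal X|+3)|\mathcal X||\hat{\mathcal Y}|+2$.
4. Given each $(U,T)=(u,t)$, reweight $V$. Preserve the law of $(X,\hat Y)$ and $H(X\hat Y|VY)$, and minimize $H(Y|V)-H(Z|V)$. Here $d=|\mathcal X||\hat{\mathcal Y}|+1$.

Each step keeps the form (2) and the values of $I(U;Y)$, $I(Q;Y)$, and $D_V$. No step decreases $\Delta$ or increases $I(U;TZ|Q)$.

Finally, renumber the values of $T$ separately for each $q$, and represent $V$ by the new $T$ together with its rank among the values remaining for $(u,t)$. This changes none of the five quantities and gives (7). The suprema are then attained by compactness. ∎
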